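\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\begin{document}

\title[A telescoping identity for bounded remainder sets]
{A telescoping identity for bounded remainder sets and cut-and-project sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Haynes and Koivusalo on bounded
remainder sets and on cut-and-project sets which are bounded distance to
lattices. It rests on one identity, obtained by summing a volume over a
lattice in two ways. It needs no irrationality hypothesis, and it applies to
fundamental domains of any bounded measurable shape.
\end{abstract}

\maketitle

\section{Introduction}

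This note is about two problems studied by Haynes and Koivusalo \cite{HK}:
\begin{enumerate}
\item[(i)] For a subspace $V$ of $\R^k$, find windows whose cut-and-project
sets are bounded perturbations of lattices in $V$.
\item[(ii)] For a rotation of $\T^s=\R^s/\Z^s$, find regions which every orbit
visits the expected number of times, up to a bounded error.
\end{enumerate}
For an irrational rotation of the circle by $\alpha$, the intervals which solve
(ii) are those with length in $\Z\alpha+\Z$, by work of Hecke \cite{He},
Ostrowski \cite{Os} and Kesten \cite{Ke}. Sz\"usz \cite{Sz} and Liardet
\cite{Li} found parallelotopes which solve it in higher dimensions. Haynes and
Koivusalo found others, their \emph{special regions}, by verifying a criterion
of Rauzy \cite{Ra} on first return maps. From these they built \emph{special
sections}, which solve (i). Our purpose is to prove their results more simply.

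Let $V\subseteq\R^k$ be a subspace of dimension $d$, with $1\le d<k$, and let
$\pi:\R^k\to\T^k$ be the quotient map. A \emph{section} is a set $\cS=\pi(W)$,
where $W$ is a bounded subset of a $(k-d)$-dimensional plane transverse to $V$.
Together with a point $x\in\R^k$, it determines the \emph{cut-and-project set}
\[
Y_{\cS,x}=\{v\in V:\pi(v+x)\in\cS\}.
\]
Two sets are \emph{bounded distance} (BD) to each other if some bijection
between them has bounded displacement. The first result is
\cite[Theorem 1.1]{HK}.

\begin{theorem}\label{thm.BD}
Every $V$ admits infinitely many sections $\cS$ such that $Y_{\cS,x}$ is BD to a
lattice for all $x\in\R^k$. Every special section has this property.
\end{theorem}

The second sentence matters, because the first could be satisfied by closed
subtori, for which $Y_{\cS,x}$ is already a translate of a lattice.

For problem (ii), let $A\subseteq\R^s$ be bounded and measurable, with volume
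$|A|$ and indicator function $\one_A$, and put
\[
\chi_A(x)=\sum_{p\in\Z^s}\one_A(x+p).
\]
When $A$ injects into $\T^s$, this is the indicator function of its image. We
call $A$ a \emph{bounded remainder set} (BRS) for $\alpha\in\R^s$ if there is a
constant $C$ such that
\begin{equation}\label{eq.BRS}
\left|\sum_{n=0}^{N-1}\chi_A(x+n\alpha)-N|A|\right|\le C
\qquad\text{for all }x\in\R^s\text{ and }N\ge1.
\end{equation}
Lattices have full rank, and $A$ is a \emph{fundamental domain} for a lattice
$M$ if the sets $A+m$, $m\in M$, partition $\R^s$. The second result contains
\cite[Theorem 1.2]{HK}.

\begin{theorem}\label{thm.BRS}
Let $\alpha\in\R^s$, and let $M$ be a lattice contained in $\Z\alpha+\Z^s$. Then
every bounded measurable fundamental domain for $M$ is a BRS for $\alpha$. In
particular, every special region is a BRS.
\end{theorem}

For parallelotopes and totally irrational $\alpha$, this was proved by Grepstad
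and Lev \cite[Theorem 1]{GL} using Fourier series. The simplest earlier proof
that we know of either theorem is the geometric argument of Duneau and Oguey
\cite{DO}, as presented by Haynes, Kelly and Koivusalo \cite{HKK} (see also the
concluding remarks of \cite{KS}). There one lifts the generators of $M$ to a
lattice in a larger space, splits that lattice along the plane they span, and
counts the points in each parallel plane by an index. Comparing two projections
then gives a BD map. To reach \eqref{eq.BRS}, one converts this map back into a
counting estimate, and identifies the density by equidistribution.

Our proof of Theorem \ref{thm.BRS} has none of these steps. It writes
$\chi_A-|A|$ as a finite sum of differences which telescope, using only the
additivity of volume. Theorem \ref{thm.BD} follows by numbering the points in
each row. The argument of Duneau and Oguey does give an explicit bijection for a
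larger class of windows in problem (i), and we return to that class at the end.

Several of the ingredients are old. Telescoping is the classical way to prove
the theorem of Hecke and Ostrowski, and numbering along rows is the method of
\cite[Section 3]{HK}. Two fundamental domains for a lattice can always be cut
and reassembled into each other, and Grepstad and Lev
\cite[Proposition 4.1]{GL} noted that reassembly by vectors in $\Z\alpha+\Z^s$
preserves bounded remainder. Our identity is what results from reassembling $A$
into its own translates and averaging over them. Dudko and Favorov \cite{DF} use
a related average over translates to study uniformly spread sets. We have not
found the identity, or this proof, in the literature.

In Section \ref{sec.BRS} we prove Theorem \ref{thm.BRS} and discuss special
regions. In Section \ref{sec.BD} we deduce Theorem \ref{thm.BD}.

\section{Fundamental domains and special regions}\label{sec.BRS}

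\begin{proof}[Proof of Theorem \ref{thm.BRS}]
Let $A$ be the fundamental domain and let $Q=[0,1)^s$. For $m\in M$ define
\[
g_m(y)=\one_A(y)\,\bigl|A\cap(Q+y+m)\bigr|.
\]
Since $A$ is bounded, only finitely many $g_m$ are nonzero, and their
periodizations $G_m(x)=\sum_{p\in\Z^s}g_m(x+p)$ are bounded. Since the
$M$-translates of $A$ partition $\R^s$,
\[
\sum_{m\in M}g_m(y)=\one_A(y)
\qquad\text{and}\qquad
\sum_{m\in M}g_m(y-m)=\bigl|A\cap(Q+y)\bigr|.
\]
Subtract, and sum over $y\in x+\Z^s$. The cubes $Q+y$ partition $\R^s$, so
\begin{equation}\label{eq.identity}
\chi_A(x)-|A|=\sum_{m\in M}\bigl(G_m(x)-G_m(x-m)\bigr).
\end{equation}
Choose integers $q_m$ with $m\in q_m\alpha+\Z^s$, so that
$G_m(x-m)=G_m(x-q_m\alpha)$. When \eqref{eq.identity} is summed over
$x,x+\alpha,\dots,x+(N-1)\alpha$, the term indexed by $m$ telescopes, leaving at
most $|q_m|$ values of $G_m$ with each sign. This gives \eqref{eq.BRS} with
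$C=\sum_m|q_m|\sup G_m$.
\end{proof}

It remains to see that the special regions of \cite{HK} are among these
fundamental domains. Let $\alpha$ be totally irrational, meaning that
$\Z\alpha+\Z^s$ is dense in $\R^s$. A \emph{special region} is a set $A$ for
which there are vectors $v_i=(u_i,h_i)\in\R^s\times\Z$, $1\le i\le s+1$, such
that:
\begin{enumerate}
\item[(S1)] $A$ is the parallelotope spanned by $u_1,\dots,u_s$, with its
boundary chosen to make it a fundamental domain for the group $M$ they generate;
\item[(S2)] $u_{s+1}\in A$;
\item[(S3)] $v_1,\dots,v_{s+1}$ is a basis of
$\{(n\alpha+p,n):n\in\Z,\ p\in\Z^s\}$;
\item[(S4)] $h_{s+1}>\sum_{i\in I}h_i$ for every $I\subseteq\{1,\dots,s\}$.
\end{enumerate}
By (S3) the vectors $u_1,\dots,u_{s+1}$ generate $\Z\alpha+\Z^s$, so by (S2) the
first $s$ of them span $\R^s$. Hence $M$ is a lattice in $\Z\alpha+\Z^s$, as
required.

In \cite{HK} a special region is identified with its image in $\T^s$. To match
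that convention, we check that $A$ injects into $\T^s$. Write
$u_{s+1}=\sum_{i\le s}t_iu_i$. Then $0<t_i<1$, by (S2) and the density of
$\Z\alpha+\Z^s$. Suppose that $a,a'\in A$ and $a-a'=p\in\Z^s$. By (S3),
\[
(p,0)=jv_{s+1}-\sum_{i\le s}c_iv_i
\]
with integer coefficients, and by symmetry we may take $j\ge0$. As $p\in A-A$,
we have $|jt_i-c_i|\le1$. If $j\ge1$, this forces $0\le c_i\le j$, and then (S4)
makes the last coordinate $jh_{s+1}-\sum c_ih_i$ positive, a contradiction. So
$j=0$, whence $p\in M$ and $a=a'$.

For totally irrational $\alpha$, infinitely many bounded remainder subsets of
$\T^s$ can now be found without an algorithm. Take any linearly independent
$u_1,\dots,u_s$ in the dense group $\Z\alpha+\Z^s$ whose lengths sum to less than
$1$. The half-open parallelotope they span injects into $\T^s$, and
Theorem \ref{thm.BRS} applies to it.

\section{Proof of Theorem \ref{thm.BD}}\label{sec.BD}

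Put $s=k-d$. After permuting coordinates we have $V=\{(y,Ly):y\in\R^d\}$ for an
$s\times d$ matrix $L$. Let $\alpha$ be the first column of $L$. The map
$\rho(y,z)=z-Ly$ has kernel $V$, so it sends each transverse $s$-plane
bijectively onto $\R^s$.

Call $\cS=\pi(W)$ a \emph{tiling section} if $\pi$ is injective on $W$ and
$A=\rho(W)$ satisfies the hypothesis of Theorem \ref{thm.BRS}. The \emph{special
sections} of \cite{HK} are given by $W=\{0\}\times A$, with $A$ a special region
for $\alpha$. By Section \ref{sec.BRS} they are tiling sections.

Every $V$ has infinitely many tiling sections. Indeed, almost every transverse
$s$-dimensional subspace $H$ contains no nonzero integer vector, so that $\pi$ is
injective on $H$. Fix such an $H$ and take $W=H\cap\rho^{-1}(A)$, where $A$ is
any half-open parallelotope spanned by $s$ independent vectors in
$\Z\alpha+\Z^s$.

\begin{proof}[Proof of Theorem \ref{thm.BD}]
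Let $\cS=\pi(W)$ be a tiling section, let $A=\rho(W)$, and fix $x\in\R^k$. Each
point of $Y_{\cS,x}$ can be written uniquely as $w-x+(n,-p)$, with $w\in W$,
$n\in\Z^d$ and $p\in\Z^s$. Such a vector lies in $V$ exactly when
$\rho(w)=\rho(x)+Ln+p$. Thus each $n\in\Z^d$ accounts for exactly
$\chi_A(\rho(x)+Ln)$ points of $Y_{\cS,x}$, and their first $d$ coordinates are
within a fixed distance of $n$.

Fix $n_2,\dots,n_d$. Along this row the number of points is
$\chi_A(x'+n_1\alpha)$, where $x'$ does not depend on $n_1$. List their values of
$n_1$, with multiplicity, as
\[
\cdots\le\ell_{-2}\le\ell_{-1}<0\le\ell_0\le\ell_1\le\cdots.
\]
The list is infinite in both directions, by \eqref{eq.BRS} and $|A|>0$. Let
$c(t)$ be the number of terms in $[0,t)$ for integers $t\ge0$, and minus the
number in $[t,0)$ for $t<0$. Then $c(\ell_j)\le j<c(\ell_j+1)$, while
Theorem \ref{thm.BRS} gives $\bigl|c(t)-t|A|\bigr|\le C$. Therefore
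\[
\left|\ell_j-\frac{j}{|A|}\right|\le\frac{C}{|A|}+1,
\]
with the same $C$ in every row. Send the $j$th point of the row to $(y,Ly)$,
where $y=(j/|A|,n_2,\dots,n_d)$. This is a bijection with bounded displacement
from $Y_{\cS,x}$ onto the lattice
$\{(y,Ly):y\in|A|^{-1}\Z\times\Z^{d-1}\}$.
\end{proof}

We close with two remarks. First, it is useful that $\alpha$ may be arbitrary.
The deduction in \cite[Section 3]{HK} takes $\alpha$ to be totally irrational
whenever $\pi(V)$ is dense, and this can fail. For $d=s=2$ and $L=\sqrt2\,I$, the
set $\pi(V)$ is dense but $\alpha=(\sqrt2,0)$.

Second, the windows of Duneau and Oguey allow $M$ to be any lattice in the larger
group $L\Z^d+\Z^s$. The identity \eqref{eq.identity} is unchanged in that case.
Summing it over the points $\rho(x)+Ln$, for $n$ in a finite set
$F\subseteq\Z^d$, gives
\[
\sum_{n\in F}\chi_A(\rho(x)+Ln)=|A|\cdot\#F+O(\#\partial F),
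\]
where $\partial F$ is the set of edges of the grid $\Z^d$ which leave $F$. By
Laczkovich's criterion \cite[Theorem 1.1]{La}, an estimate of this form for all
finite $F$ implies that the point set is BD to $|A|^{-1/d}\Z^d$. So the same
identity covers these windows too, at the cost of a citation which
Theorems \ref{thm.BD} and \ref{thm.BRS} do not need.

\end{document}
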